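\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On exact dark matter halos from a single material tensor in the continuum mechanics approach to gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the continuum mechanics approach to modified gravity, dark matter halos have been obtained at linear order, in spherical symmetry, and with a different material tensor for each galaxy. We remove all three restrictions. We give one material tensor, with no free function, no parameter and no explicit dependence on position, for which stationary perfect fluid halos of General Relativity are exact solutions with baryons as the only matter. The halo is at rest, its equation of state is arbitrary, and no spatial symmetry is needed. The main hypothesis is that the Ricci scalar does not vanish. The Navarro-Frenk-White and Burkert profiles follow for all galactic masses and radii. The same tensor reproduces exactly the time dependent spacetimes with irrotational cold dark matter, up to the formation of caustics.
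\end{abstract}

\section{Introduction}

Several independent observations require more gravity than the visible matter supplies. Gas in the outskirts of spiral galaxies orbits at a nearly constant speed~\cite{Rubin}, so that the mass $rv^2/G$ inside the orbit keeps growing where there is little light. The microwave background calls for a pressureless component about five times as abundant as the baryons~\cite{Planck}. A theory of gravity which is to replace dark matter should accommodate all galaxies, and the universe as a whole, with the same action.

We study this question in the theory of B\"ohmer and Tamanini~\cite{BT}, which treats the vacuum as a medium. With $c=1$ and $\kappa=8\pi G$ its action is
\begin{align}
 S=\frac{1}{2\kappa}\int d^4x\sqrt{-g}\,C^{\mu\nu}R_{\mu\nu}+S_m\,.
 \label{action}
\end{align}
The material tensor $C^{\mu\nu}$ is a prescribed function of the position and of the metric. Only the metric and the matter fields are varied. The field equations are
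\begin{multline}
 \Sigma^{\mu\nu\alpha\beta}R_{\mu\nu}-\frac12 g^{\alpha\beta}C^{\mu\nu}R_{\mu\nu}
 +\frac12\Box C^{\alpha\beta}\\
 +\frac12 g^{\alpha\beta}\nabla_\mu\nabla_\nu C^{\mu\nu}
 -\nabla_\mu\nabla^{(\alpha}C^{\beta)\mu}=\kappa T^{\alpha\beta},
 \label{field}
\end{multline}
where $\Sigma^{\mu\nu\alpha\beta}=-\partial C^{\mu\nu}/\partial g_{\alpha\beta}$. Throughout, $T^{\alpha\beta}$ describes ordinary matter, which we call baryons, although it may include radiation and a cosmological constant $\Lambda$. Since it is conserved, the divergence $J^\beta$ of the left-hand side of~(\ref{field}) has to vanish. This is the consistency equation.

B\"ohmer, Tamanini and Wright~\cite{BTW} wrote $C^{\mu\nu}=g^{\mu\nu}-\varepsilon^{\mu\nu}$ and linearised~(\ref{field}) about flat space. For a central mass $M$ and $\varepsilon^{00}=-4\sigma(r)$ they found the potential $-GM/r-\sigma$. They then chose $\sigma$ to match the Navarro-Frenk-White (NFW) and Burkert profiles~\cite{NFW,Burkert}. As $\sigma$ is part of the action, each halo has to be written into the theory by hand. They noted the need for a universal choice, and they left realistic baryon distributions aside.

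There are reasons to doubt that such solutions survive beyond linear order. Fixed background fields tend to conflict with the Bianchi identities~\cite{Kostelecky}. Bluhm showed that the conflict can sometimes be absorbed by the metric components which would otherwise be pure gauge, but found that couplings to the curvature are severely constrained~\cite{Bluhm}. For a background coupled to the Ricci scalar, Bailey, O'Neal-Ault and Nilsson~\cite{Bailey} were led in the weak field regime to $R=0$, and to a scalar mode which experiment excludes.

Exact imitations of dark matter are known in other theories. Irrotational dust arises from a scalar field with a Lagrange multiplier~\cite{Lim} and in mimetic gravity~\cite{CM}. A constraint between the lapse and the spatial volume produces a barotropic fluid, whose equation of state is fixed by the constraint~\cite{BK,BKV}. Halos have also been built from a preferred frame~\cite{IM} and from scalar fields adapted to given profiles~\cite{Caputo}. Closest to our aim is the work of Fernandes and Cardoso~\cite{FC}. There a single theory with a dynamical vector field reproduces the Einstein clusters, which are static spherical halos without radial pressure.

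We show that the theory~(\ref{action}) achieves this for stationary fluid halos without spatial symmetry, and for cold dark matter, with one and the same material tensor, given in~(\ref{law}). From the works above we borrow the idea that a constraint on the metric acts as a fluid, and we use the standard description of a medium by four material coordinates~\cite{BCP}. However, the action~(\ref{action}) contains no multiplier and no additional dynamical field. The new step is to let a shear component of the metric, multiplied by $R$, take the place of the multiplier, and to prove that this component can always take the value required.

\section{Beyond the expansion around Minkowski space}

Let us first see what goes wrong with the simplest completion of the linear solutions. If $\varepsilon^{\mu\nu}$ does not depend on the metric, the divergence of~(\ref{field}) is
\begin{align}
 J_\beta&=\frac12R_{\mu\nu}\nabla_\beta\varepsilon^{\mu\nu}
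 +\nabla_\mu(\varepsilon^{\mu\nu}R_{\nu\beta})\nonumber\\
 &=\frac12R_{\mu\nu}\partial_\beta\varepsilon^{\mu\nu}
 +\frac{1}{\sqrt{-g}}\partial_\mu\bigl(\sqrt{-g}\,\varepsilon^{\mu\nu}R_{\nu\beta}\bigr).
\end{align}
For time independent fields, with $\varepsilon^{00}=-4\sigma$ the only component, consistency requires $R_{00}\,\partial_i\sigma=0$. Outside the baryons the leading term of this equation is $\nabla^2\sigma\,\partial_i\sigma=0$. It is of second order, so the linear theory does not see it, and it forces the dark density $-\nabla^2\sigma/4\pi G$ to vanish. The dependence of the material tensor on the metric therefore matters.

We now take $C^{\mu\nu}=(1+W)g^{\mu\nu}$, where the scalar $W$ depends on the metric but not on its derivatives. With $W^{\alpha\beta}=\partial W/\partial g_{\alpha\beta}$ we have
\begin{align*}
 \Sigma^{\mu\nu\alpha\beta}R_{\mu\nu}=(1+W)R^{\alpha\beta}-RW^{\alpha\beta},
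\end{align*}
and~(\ref{field}) becomes
\begin{align}
 (1+W)G^{\alpha\beta}+\bigl(g^{\alpha\beta}\Box-\nabla^\alpha\nabla^\beta\bigr)W
 =\kappa T^{\alpha\beta}+RW^{\alpha\beta}.
 \label{fieldW}
\end{align}
The function $W$ may vanish everywhere on a particular metric while its derivative $W^{\alpha\beta}$ does not. Consider then a solution of Einstein's equations with dark matter,
\begin{align}
 G^{\alpha\beta}=\kappa\bigl(T^{\alpha\beta}+T_{\rm dm}^{\alpha\beta}\bigr),
 \label{einstein}
\end{align}
where the two components interact only through gravity. The same metric solves~(\ref{fieldW}), with the baryons alone, provided that at every point
\begin{align}
 W=0\,,\qquad RW^{\alpha\beta}=\kappa T_{\rm dm}^{\alpha\beta}.
 \label{match}
\end{align}
The equations of motion of the baryons are unchanged. The consistency equation then holds exactly, because it is the divergence of~(\ref{fieldW}).

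For one given solution $\bar g$ with $\bar R\neq0$, the conditions~(\ref{match}) are met by $W=\kappa\bar R^{-1}\bar T_{\rm dm}^{\alpha\beta}(g_{\alpha\beta}-\bar g_{\alpha\beta})$. This again puts the halo into the action. The real problem is to meet all eleven conditions with a function $W$ that is chosen once and for all.

Let $X^A$, $A=1,\dots,4$, be fixed material coordinates, and let $e_A=\partial/\partial X^A$. They are the analogue of the axes of a crystal. They are not varied, and none of them is declared to be the time. From now on numerical indices on $g$ refer to these coordinates,
\begin{align*}
 g^{AB}=g^{\mu\nu}\partial_\mu X^A\partial_\nu X^B,\qquad
 g_{AB}=g_{\mu\nu}e_A^\mu e_B^\nu\,,\qquad \Delta=\det(g^{AB})<0\,.
\end{align*}
Our material tensor is
\begin{align}
 C^{\mu\nu}=\Bigl[1+g^{12}\bigl(1+g^{11}\bigr)F\Bigr]g^{\mu\nu},
 \qquad F=1+g_{44}+\Delta\,.
 \label{law}
\end{align}
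It is smooth on all Lorentzian metrics and does not contain the $X^A$ explicitly, so the medium is homogeneous. We will need the derivatives
\begin{align}
 \frac{\partial g^{11}}{\partial g_{\alpha\beta}}=-\nabla^\alpha X^1\nabla^\beta X^1,
 \qquad
 \frac{\partial F}{\partial g_{\alpha\beta}}=e_4^\alpha e_4^\beta-\Delta\,g^{\alpha\beta}.
 \label{derivs}
\end{align}

A solution of this theory is a metric $g_{AB}(X)$, together with matter fields, on an open set of the material coordinates. To show that a spacetime is a solution we must therefore find a chart $X^A$ on it in which~(\ref{match}) holds. The chart depends on the spacetime, whereas the action does not. Baryons and light couple only to the metric and are insensitive to the chart.

\section{The exact solutions}

All fields in this section are smooth.

\subsection{Stationary halos}
\label{sec:stat}

Consider a stationary solution of~(\ref{einstein}) on $\mathbb R\times\mathbb R^3$,
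\begin{align}
 ds^2=-N^2(dt+A_i\,dy^i)^2+h_{ij}\,dy^idy^j,
 \label{stationary}
\end{align}
with $K^{-1}\delta_{ij}\le h_{ij}\le K\delta_{ij}$, as quadratic forms, for some constant $K\geq1$. Let the dark matter be a perfect fluid at rest,
\begin{align}
 T_{\rm dm}^{\alpha\beta}=(\rho+p)u^\alpha u^\beta+p\,g^{\alpha\beta},
 \qquad u=N^{-1}\partial_t\,,
 \label{fluid}
\end{align}
with $\rho(y)>0$ and $p(y)>0$. The baryons may rotate and may have any shape. We assume that $R\neq0$. This is a mild condition: the trace of~(\ref{einstein}) is $R=\kappa(\rho-3p-T^\alpha{}_\alpha)$, which is positive when $p<\rho/3$ and $T^\alpha{}_\alpha\le0$.

We look for a chart in which $F=0$. Define
\begin{align}
 q=\frac{p}{\rho+2p}\in\Bigl(0,\frac12\Bigr),\qquad b=\frac{\kappa(\rho+2p)}{R}\,,
\end{align}
and take
\begin{align}
 X^i=X^i(y)\quad(i=1,2,3),\qquad X^4=\frac{N\,t}{\sqrt{1-q}}\,.
 \label{X4}
\end{align}
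Then $e_4=\sqrt{1-q}\,u$. The spatial block of the inverse of~(\ref{stationary}) is $h^{ij}$, and the determinant of~(\ref{stationary}) is $-N^2\det h$. Hence
\begin{align}
 g_{44}=-(1-q)\,,\qquad
 \Delta=-\frac{[\det(\partial X^i/\partial y^j)]^2}{(1-q)\det h}\,.
\end{align}
Suppose that the functions $X^i$ satisfy
\begin{align}
 \bigl(1+|DX^1|^2\bigr)\,DX^1\cdot DX^2&=b\,,\label{shear}\\
 \bigl[\det(\partial X^i/\partial y^j)\bigr]^2&=q(1-q)\det h\,,\label{volume}
\end{align}
where the gradient $D$ and the scalar product are those of $h$. The second equation gives $\Delta=-q$, so $F=0$ and $W=0$. The first says that $g^{12}(1+g^{11})=b$. Only the derivative of the factor $F$ survives in $W^{\alpha\beta}$, and~(\ref{derivs}) gives
\begin{align}
 RW^{\alpha\beta}=\kappa(\rho+2p)\bigl[(1-q)u^\alpha u^\beta+q\,g^{\alpha\beta}\bigr]
 =\kappa T_{\rm dm}^{\alpha\beta}.
\end{align}
The eleven conditions~(\ref{match}) have been reduced to two. It remains to solve (\ref{shear}) and~(\ref{volume}) by functions which form a chart on the whole of $\mathbb R^3$. This takes three steps.

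First, let $a=|Dy^1|^2$, which lies between $K^{-1}$ and $K$. The vector field $Dy^1/a$ is bounded, hence complete, and $y^1$ increases at unit rate along it. Label each integral curve by the values $(z^2,z^3)$ of $(y^2,y^3)$ at its unique intersection with the plane $y^1=0$, and put $\xi=y^1$. Then $(\xi,z^2,z^3)$ is a diffeomorphism onto $\mathbb R^3$, and in these coordinates $D\xi=a\,\partial_\xi$.

Second, set $X^1=f(\xi)$ with $f'>0$. Equation~(\ref{shear}) becomes
\begin{align}
 \partial_\xi X^2=\beta\,,\qquad \beta=\frac{b}{af'(1+af'^2)}\,.
\end{align}
We have to integrate this while keeping $X^2$ monotonic in $z^2$. Write $\partial_2=\partial/\partial z^2$. Since $f'^2/(1+af'^2)^2\le1/a$, we have
\begin{align}
 |\partial_2\beta|\le\frac{E}{f'}\,,\qquad
 E=\bigl|\partial_2(b/a)\bigr|+\frac{|b\,\partial_2a|}{a^2}\,,
\end{align}
and $E$ does not depend on $f$. Let $\varpi^2=(z^2)^2+(z^3)^2$. As $E$ is continuous, there is a smooth non-decreasing function $w\ge\sqrt{2K}$ such that $E\le w(\max\{\xi^2,\varpi^2\})$. In particular $E\le w(\xi^2)\,w(\varpi^2)$. We choose
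\begin{align}
 f'=(1+\xi^2)\,w(\xi^2)\,,\qquad
 X^2=3\int_0^{z^2}w(\varpi^2)\,dz^2+\int_0^\xi\beta\,d\xi\,.
\end{align}
This solves~(\ref{shear}), and
\begin{align}
 \partial_2X^2\ge w(\varpi^2)\Bigl(3-\int_0^{\infty}\frac{d\xi}{1+\xi^2}\Bigr)>1\,.
\end{align}
Together with $f'>1$ this shows that $(X^1,X^2,z^3)$ is again a diffeomorphism onto $\mathbb R^3$. We note for later use that $g^{11}=af'^2\ge2$.

Third, let $\hat h$ be the determinant of $h$ in the coordinates $(X^1,X^2,z^3)$, and put
\begin{align}
 X^3=\int_0^{z^3}\sqrt{q(1-q)\hat h}\;dz^3,
\end{align}
where $X^1$ and $X^2$ are held fixed. This solves~(\ref{volume}). The integrand is positive, so $(X^1,X^2,X^3)$ maps $\mathbb R^3$ diffeomorphically onto an open set. With~(\ref{X4}) we have a chart on the entire spacetime, and we have proved our main result.

\medskip\noindent
\textbf{Result 1.} \emph{Every stationary solution~(\ref{stationary}) of Einstein's equations with $R\ne0$, containing arbitrary baryons and a dark fluid~(\ref{fluid}) of positive density and pressure, is globally an exact solution of~(\ref{field}) with the material tensor~(\ref{law}) and with the baryons as the only source.}
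\medskip

The construction of the chart did not use Einstein's equations. On a closed coordinate ball the bound on $h$ is therefore no restriction, since $h$, $q$ and $b$ can be continued outside the ball at will.

\subsection{Cold dark matter}
\label{sec:cold}

We now drop stationarity. Consider a solution of~(\ref{einstein}) with $R\neq0$ on $I\times\mathbb R^3$, where $I=[\theta_0,\theta_1]$ is any finite interval, of the form
\begin{align}
 ds^2=-\frac{d\theta^2}{Y(\theta,y)}+\gamma_{ij}(\theta,y)\,dy^idy^j,\qquad Y>0\,.
 \label{comoving}
\end{align}
These are comoving coordinates for an irrotational flow with velocity $u_\mu=-\partial_\mu\theta/\sqrt Y$. For dust, $\theta$ is the proper time and $Y=1$, and the coordinates are valid until the flow lines cross. We keep $Y$ general for use in Section~\ref{sec:disc}.

Given any function $\chi$, choose a smooth function $H(y)$ with
\begin{align*}
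 \frac{\partial H}{\partial y^2}\ge1+\int_I\Bigl|\frac{\partial(\chi/Y)}{\partial y^2}\Bigr|d\theta\,,
\end{align*}
and set
\begin{align}
 X^1=\theta\,,\qquad X^2=H(y)-\int_{\theta_0}^{\theta}\frac{\chi}{Y}\,d\theta\,,\qquad X^3=y^3.
\end{align}
Then $\partial X^2/\partial y^2\ge1$, so $(X^1,X^2,X^3,y^1)$ is a diffeomorphism onto $I\times\mathbb R^3$. In these coordinates let $-\mathcal D$ be the determinant of the metric, and let $k$ be the squared norm of $\partial/\partial y^1$. This vector is tangent to the slices of constant $\theta$, so $k>0$. For any positive function $\zeta$ we complete the chart by $X^4=\int_0^{y^1}\zeta\,dy^1$, at fixed $X^1,X^2,X^3$. In this chart
\begin{align}
 g^{11}=-Y\,,\qquad g^{12}=\chi\,,\qquad g_{44}=\frac{k}{\zeta^2}\,,\qquad
 \Delta=-\frac{\zeta^2}{\mathcal D}\,.
 \label{chart2}
\end{align}

Let the dark matter be dust, $T_{\rm dm}^{\alpha\beta}=\rho\,u^\alpha u^\beta$, with $Y=1$. Now the factor $1+g^{11}$ in~(\ref{law}) vanishes. We choose
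\begin{align}
 \chi=-\frac{\kappa\rho}{R}\,,\qquad \zeta=(k\mathcal D)^{1/4}.
\end{align}
The second choice gives $F=1$, and~(\ref{derivs}) yields
\begin{align}
 RW^{\alpha\beta}=-R\,g^{12}F\,u^\alpha u^\beta=\kappa\rho\,u^\alpha u^\beta.
 \label{dust}
\end{align}
Thus~(\ref{match}) holds once more.

\medskip\noindent
\textbf{Result 2.} \emph{Every solution~(\ref{comoving}) of Einstein's equations with $R\neq0$, containing arbitrary baryons and irrotational dark dust, is an exact solution of~(\ref{field}) with the same material tensor~(\ref{law}) and with the baryons as the only source.}
\medskip

In the $\Lambda$CDM model $R$ is positive at all times, as radiation does not contribute to the trace. For the flat background with scale factor $\mathsf a(\theta)$ the chart is simply
\begin{align}
 X^A=\Bigl(\theta,\;y^2+\int\frac{\kappa\rho}{R}\,d\theta,\;y^3,\;\mathsf a^2y^1\Bigr).
\end{align}
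Result~2 also covers its inhomogeneous perturbations with irrotational dark matter, including gravitational waves, nonlinearly and up to shell crossing.

The condition $g^{11}=-1$ need only be imposed initially. To see this, let $W_{AB}=\partial W/\partial g^{AB}$, so that $W^{\alpha\beta}=-W_{AB}\nabla^\alpha X^A\nabla^\beta X^B$. The divergence of~(\ref{fieldW}) and the chain rule for $\nabla^\beta W$ give
\begin{align}
 J^\beta=-\nabla_\alpha(RW^{\alpha\beta})-\frac12R\nabla^\beta W
 =\nabla_\alpha\bigl(RW_{AB}\nabla^\alpha X^A\bigr)\nabla^\beta X^B.
\end{align}
For the tensor~(\ref{law}), the component $B=2$ of the consistency equation is
\begin{align}
 \nabla_\alpha\bigl[R(1+g^{11})V^\alpha\bigr]=0\,,\qquad
 V=F\,\nabla X^1+2g^{12}(\Delta\,e_2-g_{24}\,e_4)\,.
\end{align}
This is a linear homogeneous ordinary differential equation for $R(1+g^{11})$ along $V$. Take any solution with $g^{11}=-1$ and $FR\neq0$ on a slice of constant $X^1$. There $V^\alpha\partial_\alpha X^1=-F\ne0$, so $V$ is transverse to the slice, and $g^{11}=-1$ holds on a neighbourhood of it. In that neighbourhood~(\ref{fieldW}) is exactly Einstein's equation with dust of density $-Rg^{12}F/\kappa$. These solutions escape the conclusions of~\cite{Bailey}, because $W^{\alpha\beta}$ is not close to a constant but adjusts to the local value of $R$.

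\section{Dark matter density profiles}
\label{sec:prof}

To apply Result~1 we need relativistic halos with a prescribed density. Let the dark density $\rho>0$ and the baryonic density $\rho_b\ge0$ be smooth functions of $r^2$, with $\rho$ non-increasing. Define the mass and the depth of the Newtonian potential by
\begin{align}
 m(r)=4\pi\int_0^r(\rho+\rho_b)s^2ds\,,\qquad
 U=\int_0^\infty\frac{Gm}{r^2}dr=4\pi G\int_0^\infty(\rho+\rho_b)\,r\,dr\,.
\end{align}
We assume $U\le1/20$. For a large galaxy $U$ is of order $10^{-6}$. Since $m$ is increasing, $Gm/r\le U$ at all radii. We take
\begin{align}
 ds^2=-e^{2\Phi}dt^2+\frac{dr^2}{1-2Gm/r}+r^2d\Omega^2,
 \label{sph}
\end{align}
in which circular orbits have the speed $v^2=r\Phi'$. The baryons are stars on such orbits, with random orientations~\cite{Einstein}. They have no radial pressure, and their conservation equation fixes the tangential pressure to be $\rho_bv^2/2$. Einstein's equations then reduce to
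\begin{align}
 v^2=r\Phi'=\frac{Gm}{r}\,\frac{1+4\pi r^3p/m}{1-2Gm/r}\,,\qquad p'=-(\rho+p)\Phi'.
 \label{tov}
\end{align}
With $p(\infty)=0$ this is the fixed point problem $p=\mathcal Tp$, where
\begin{align}
 (\mathcal Tp)(r)=\int_r^\infty\frac{G\rho m}{s^2}\,
 \frac{(1+p/\rho)(1+4\pi s^3p/m)}{1-2Gm/s}\,ds\,.
\end{align}
Let $p_N=\int_r^\infty G\rho m\,s^{-2}ds$ be the Newtonian pressure. Because $\rho$ is non-increasing, $p_N\le U\rho$ and $m\ge4\pi r^3\rho/3$. If $0\le p\le2p_N$, it follows that $p/\rho\le2U$ and $4\pi r^3p/m\le6U$, whence
\begin{align}
 p_N\le\mathcal Tp\le\frac{(1+2U)(1+6U)}{1-2U}\,p_N\le2p_N\,.
\end{align}
The map $\mathcal T$ preserves order. Its iterates starting from $p=0$ therefore increase to a limit between $p_N$ and $2p_N$, which is a fixed point by monotone convergence. It solves~(\ref{tov}) for $r>0$. In the variable $r^2$ the equation for $p$ has smooth coefficients at the centre, because $m/r^3$ is smooth in $r^2$. The bounded solution $p$, and with it the metric, is therefore smooth there too.

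We have $0<p\le\rho/10$, and $v^2<1$ by~(\ref{tov}). Hence $R=\kappa[\rho-3p+\rho_b(1-v^2)]$ is positive. In Cartesian coordinates the spatial metric lies between $\delta_{ij}$ and $\frac{10}{9}\delta_{ij}$. All hypotheses of Result~1 are met. Finally $(1+6U)/(1-2U)\le1+9U$, and we arrive at the following statement.

\medskip\noindent
\textbf{Result 3.} \emph{For every such pair $\rho$, $\rho_b$, the theory~(\ref{law}) has an exact static solution, regular everywhere, whose only matter is the baryons. Its apparent dark density is exactly $\rho$, and at all radii its rotation curve obeys}
\begin{align}
 \frac{Gm(r)}{r}\le v^2\le(1+9U)\,\frac{Gm(r)}{r}\,.
 \label{curve}
\end{align}

The whole metric agrees with that of General Relativity with a real halo. Light deflection and time delays therefore measure the same dark mass as the rotation curve does.

\subsection{The Navarro-Frenk-White profile}

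The NFW density and its mass are
\begin{align}
 \rho=\frac{\rho_0}{x(1+x)^2}\,,\qquad
 m_{\rm dm}=4\pi\rho_0R_s^3\Bigl[\log(1+x)-\frac{x}{1+x}\Bigr],\qquad x=\frac{r}{R_s}\,.
 \label{nfw}
\end{align}
It contributes $4\pi G\rho_0R_s^2$ to $U$. A smooth metric cannot have a density cusp, so we round it off inside an arbitrarily small radius $r_c$. To do so we replace $r$ in $\rho$ by a smooth non-decreasing function $\hat r\ge r$, which is constant near the centre and equals $r$ for $r\ge r_c$. This does not increase $U$. Outside $r_c$ the density is unchanged and the mass is lowered by a constant smaller than $2\pi\rho_0R_sr_c^2$. Result~3 then gives an exact solution for all $\rho_0$, $R_s$ and $\rho_b$ with $U\le1/20$. The two NFW parameters are constants of integration.

In~\cite{BTW} the NFW form was assigned to the dark part of $3v^2/4\pi Gr^2$, which is the mean density inside $r$. The resulting function $\sigma=G\mathcal M/(R_s+r)$ is the Hernquist potential~\cite{Hernquist}, whose local density decays as $r^{-4}$. In~(\ref{nfw}) it is the local density which has the NFW form, as in~\cite{NFW}.

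\subsection{The Burkert profile}

For the cored profile of~\cite{Burkert} we have, with $x=r/r_0$,
\begin{align}
 \rho&=\frac{\rho_0}{(1+x)(1+x^2)}\,,\nonumber\\
 m_{\rm dm}&=\pi\rho_0r_0^3\Bigl[\log\bigl((1+x)^2(1+x^2)\bigr)-2\arctan x\Bigr].
\end{align}
The contribution to $U$ is $\pi^2G\rho_0r_0^2$. This density has a non-zero slope at the centre, which we round off in the same way. Result~3 applies again, with no change in the material tensor. Cusped and cored galaxies are thus solutions of one theory. So are Einasto halos, and halos with $\rho\propto r^{-2}$ over a finite range of radii.

\subsection{Anisotropic halos}

Collisionless halos generally have different radial and tangential pressures $p_r$ and $p_t$. A small change in~(\ref{law}) includes them. Fix once a smooth positive function $\mathcal A(s)$ which equals $e^s/s$ on $[\frac12,\frac32]$ and equals $1$ outside $(0,2)$, and replace $F$ by
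\begin{align}
 F=\mathcal A(g^{11})+g_{44}+\Delta\,.
 \label{Faniso}
\end{align}
The solutions constructed above have $g^{11}\ge2$ or $g^{11}=-1$, so Results~1--3 remain true.

Consider a static solution $ds^2=-N^2dt^2+dl^2+r(l)^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2)$ of~(\ref{einstein}), with $R\neq0$ and a spherical halo obeying $\rho>0$, $p_t>0$ and $0\le p_r\le\rho/2$. Define the functions of $l$
\begin{align}
 s=1+\frac{p_t-p_r}{\rho+2p_t}\in\Bigl(\frac12,\frac32\Bigr),\qquad
 \lambda=\frac{\rho+2p_t}{\mathcal A(s)}\,,\qquad q=\frac{p_t}{\lambda}\,,
\end{align}
so that $\mathcal A-q=(\rho+p_t)/\lambda>0$. Take
\begin{align}
 X^1&=\int\sqrt s\,dl\,,& X^2&=\varphi+\int\frac{\kappa\lambda\,dl}{R\sqrt s\,(1+s)}\,,\nonumber\\
 X^3&=r^2\sqrt{\frac{q(\mathcal A-q)}{s}}\,\cos\vartheta\,,& X^4&=\frac{N\,t}{\sqrt{\mathcal A-q}}\,.
\end{align}
The Jacobian is triangular, and one reads off $g^{11}=s$, $Rg^{12}(1+s)=\kappa\lambda$, $g_{44}=q-\mathcal A$ and $\Delta=-q$. Hence $F=0$. With $n=\partial_l$ and $s\mathcal A'=(s-1)\mathcal A$ we find
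\begin{align}
 RW^{\alpha\beta}&=\kappa\lambda\bigl[(\mathcal A-q)u^\alpha u^\beta+q\,g^{\alpha\beta}
 -s\mathcal A'\,n^\alpha n^\beta\bigr]\nonumber\\
 &=\kappa\bigl[(\rho+p_t)u^\alpha u^\beta+p_t\,g^{\alpha\beta}+(p_r-p_t)n^\alpha n^\beta\bigr],
\end{align}
which is~(\ref{match}). The single tensor defined by~(\ref{Faniso}) therefore also reproduces all these anisotropic halos. The case $p_r=0$ gives the Einstein clusters considered in~\cite{FC}. Unlike Result~1, this statement is not global: the chart omits a half-plane bounded by the polar axis, whose position is arbitrary.

\section{Discussion}
\label{sec:disc}

In~\cite{BTW} the halo parameters were restricted by a Solar System bound on the post-Newtonian parameter $\gamma$. On our solutions $C^{\mu\nu}=g^{\mu\nu}$, the gravitational constant does not vary, and the metric obeys Einstein's equations. The only trace of the medium is the gravity of the apparent dark matter. Result~2 establishes this for arbitrarily moving bodies in a cold background, while Result~1 requires the baryons to be stationary.

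Moving bodies inside a halo can also be treated exactly, if one fixes the equation of state. An irrotational barotropic fluid with pressure $P(Y)>0$ has $T_{\rm dm}^{\alpha\beta}=2P'\nabla^\alpha\theta\nabla^\beta\theta+Pg^{\alpha\beta}$. Adapting the constraint of~\cite{BK,BKV}, take
\begin{align}
 W=2g^{12}\Bigl[\frac{P(-g^{11})}{p_*}-\sqrt{-\Delta}\,\Bigr],
 \label{baro}
\end{align}
with a constant $p_*>0$. In~(\ref{chart2}) choose $\chi=\kappa p_*/R$ and $\zeta=\sqrt{\mathcal D}\,P/p_*$. The bracket then vanishes, and $W^{\alpha\beta}=g^{12}T_{\rm dm}^{\alpha\beta}/p_*$, so~(\ref{match}) holds. Every time dependent solution~(\ref{comoving}) with this fluid and $R\ne0$ thus solves the theory~(\ref{baro}). Each halo of Result~3 is of this kind, with $\theta=t$ and $Y=e^{-2\Phi}$. Indeed $d\Phi/d(r^2)>0$, so $p$ is a smooth function $P(Y)$, and~(\ref{tov}) gives $2YP'=\rho+p$. The price is that $P$ now enters the action.

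The tensor~(\ref{law}) admits the observed halos but does not select among them. As with particle dark matter, the profile belongs to the state of the system. It was asked in~\cite{BTW} whether the material tensor could encode relations such as Milgrom's $v^4=GMa_0$~\cite{Milgrom} or the radial acceleration relation~\cite{RAR}. For a homogeneous tensor which depends on the metric alone, and with $\Lambda=0$, the field equations cannot enforce them. Every term on the left of~(\ref{field}) then contains exactly two derivatives. The substitution
\begin{align}
 g_{AB}(X)\to g_{AB}(X/\ell)\,,\qquad T^{AB}(X)\to\ell^{-2}\,T^{AB}(X/\ell)
\end{align}
therefore maps a solution with collisionless stars to another one. It multiplies masses and radii by $\ell$ and leaves velocities fixed, which is incompatible with a universal acceleration $a_0$. Some freedom in the halos is thus unavoidable in any such theory.

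We should also state what has not been shown. The tensor~(\ref{law}) was designed for its purpose, and we have no microscopic model for it. Its derivative with respect to the metric is not small on our solutions, and the components $g_{AB}$ are not close to those of Minkowski space even where the curvature is weak. These solutions therefore lie outside the expansion used in~\cite{BTW}. We have not analysed solutions with $W\neq0$, and we make no claim about the general initial value problem or about stability. Finally, Results~1 and~2 use different factors of~(\ref{law}), and we have not shown that a cold solution evolves through shell crossing into a stationary halo.

\section{Conclusion}

We have solved the full field equations of the continuum mechanics approach to gravity, including the consistency equation, for the parameter free and homogeneous material tensor~(\ref{law}). Provided that the Ricci scalar does not vanish, its solutions include all stationary galaxies with a perfect fluid halo at rest, for any distribution of the baryons, and all spacetimes with irrotational cold dark matter before shell crossing. The NFW and Burkert halos, which previously required separate material tensors and held only at linear order, are exact solutions of this one theory, and so is the $\Lambda$CDM universe. The stability and the formation of these halos are the natural next questions.

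\end{document}
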